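\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sectheorem}{Theorem}[section]
\newtheorem{seccorollary}[sectheorem]{Corollary}

\begin{document}

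\title[Koszul homology and open loci]{Koszul homology and open loci of graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over an excellent graded ring $A=\bigoplus_{i\ge 0}A_i$. We give a
short proof of the theorem of Rotthaus and \c Sega that the codepth-loci and the $(S_k)$-loci of the $A_0$-module
$M$ are open. Generic freeness, applied to Koszul homology, shows that finitely many primes of $A_0$ determine all
of these loci. The only property of $A_0$ needed is that its integral quotients are generically Cohen-Macaulay.
The same finite set of primes yields the eventual stability of the loci of the homogeneous parts of $M$.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck proved that the Cohen-Macaulay property and the Serre conditions define open loci for finitely
generated modules over excellent rings \cite[\S 6.11]{Gr}. Rotthaus and \c Sega \cite{RS} extended this to certain
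modules which are not finitely generated. Let $A=\bigoplus_{i\ge 0}A_i$ be a Noetherian graded ring with base ring
$R=A_0$, and let $M=\bigoplus_{i\in\zz}M_i$ be a finitely generated graded $A$-module. For $\p\in\Spec(R)$ take the
depth and the dimension of $M_\p$ over $R_\p$, and put $\codepth(M_\p)=\dim(M_\p)-\depth(M_\p)$. The main theorem of
\cite{RS} says that if $A$ is excellent and homogeneous, then for all $n,k\in\nn$ the codepth-locus
$$U^0_{C_n}(M)=\{\q\in\Spec(R)\mid \codepth(M_\q)\le n\}$$
and the $(S_k)$-locus
$$U^0_{S_k}(M)=\{\q\in\Spec(R)\mid \depth(M_\p)\ge\min(k,\dim(M_\p))\text{ for all primes }\p\subseteq\q\}$$
are open in $\Spec(R)$. The case $n=0$ is the Cohen-Macaulay locus.

We give a short proof of this theorem. It does not require $A$ to be homogeneous or $R$ to be catenary, and it uses
excellence only through the following condition, which goes back to \cite[(6.11.8)]{Gr}:
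\begin{equation}\tag{$*$}
\text{For each $\p\in\Spec(R)$ there is an $a\in R\smallsetminus\p$ with $(R/\p)_a$ Cohen-Macaulay.}
\end{equation}
If $A$ is excellent, then so is its quotient $R/\p$. The regular locus of this domain is then open and contains the
zero ideal, so $(*)$ holds.

The original proof passes through the flat locus, the semicontinuity of projective dimension, an
Auslander-Buchsbaum formula, completion, and the associated graded module of a prime. Kimura \cite[\S 3]{K1} found a
simpler treatment of the codepth-loci for catenary rings satisfying $(*)$. He settles the Cohen-Macaulay case by
factoring out a regular sequence and filtering by the powers of a prime. He then inducts on the codepth by means of
torsion submodules, and he proves stability under generalization separately. After either argument, the passage to
the $(S_k)$-loci is a further step, made in \cite[\S 3]{RS} by Grothendieck's criterion on the heights of the ideals
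defining the complements of the codepth-loci.

Our proof replaces these steps by one computation. The Koszul homology of $M$ on generators of a prime $\p$ is
finitely generated over $A/\p A$, so it is generically free over $R/\p$. Appending parameters of $(R/\p)_\q$ to the
generators then merely reduces the homology modulo the parameters, and the depth at $\q$ can be read off. By
Noetherian induction finitely many primes $\p$ account for all $\q$, and the complement of each locus is the union
of some of the corresponding sets $V(\p)$.

The comparison formulas that we prove are, for excellent rings, those of \cite[(6.10.6)]{Gr} and \cite[\S 2]{RS};
the simplification lies in how they are obtained and used. The closest precedent for the method concerns injective
dimension and Bass numbers. Takahashi \cite[Proposition 2.4]{Ta} studies the locus of finite injective dimension
through the $R/\p$-modules $\operatorname{Ext}^j_R(R/\p,-)$. Kimura \cite[\S 3]{K2} combines the generic freeness of
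such modules with a spectral sequence to compare Bass numbers at $\p$ and $\q$ when $R/\p$ is generically Gorenstein,
and he also reduces to finitely many primes by Noetherian induction. Chardin, Jouanolou and Rahimi \cite[\S 3]{CJR}
use graded Koszul cohomology to study the depth of the $M_i$ with respect to a fixed ideal.

Section 1 states the textbook results on which we rely and proves one lemma on depth. The comparison formulas and
the openness of the codepth-loci are in Section 2, and Section 3 completes the proof with the $(S_k)$-loci. The last
two sections recover the stability theorem of \cite{RS} and its application to powers of an ideal.

\section{Basic facts}

The symbols $A$, $R$ and $M$ keep the meaning given above. Thus $A$ is a finitely generated algebra over the
Noetherian ring $R$, and each $M_i$ is a finitely generated $R$-module.

\subsection{Dimension and depth over the base ring}
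Put $I=\ann_R(M)$. This is the annihilator of a finite set of generators of the $A$-module $M$, so
$\ann_{R_\p}(M_\p)=IR_\p$ and
$$\dim(M_\p)=\dim((R/I)_\p).$$
As in \cite{RS}, $\depth(M_\p)$ is the supremum of the lengths of the $M_\p$-regular sequences in $\p R_\p$. The zero
module has depth $\infty$, and its dimension and codepth are $-\infty$.

The next statement is \cite[Lemma 1.2.2(2)]{RS}. We include the standard argument, as found in \cite[\S 2]{K1}.

\begin{lemma}\label{inf}
For all $\p\in\Spec(R)$ one has $\depth(M_\p)=\inf_i\depth((M_i)_\p)$.
\end{lemma}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\p$ and that $M\ne0$. An $M$-regular sequence in $\p$ is regular
on every nonzero $M_i$, so $t=\depth(M)$ is finite and $t\le\depth(M_i)$ for all $i$. Let $\bz$ be such a sequence of
length $t$. Then $\p$ consists of zerodivisors on $M/\bz M$, so by prime avoidance it lies in a member of the finite
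set $\Ass_A(M/\bz M)$. Hence $\p$ kills a nonzero element of $M/\bz M$, and therefore a nonzero element of some
$M_i/\bz M_i$. For this $i$ we have $\depth(M_i)=t$.
\end{proof}

\subsection{Koszul homology}
Let $N$ be a module over a ring $S$, let $\xx=x_1,\dots,x_r$ be a sequence in $S$, and let $y\in S$. The Koszul
homology $H_j(\xx;N)$ commutes with localization and direct sums. It is killed by $\xx$, and there are exact
sequences \cite[1.6.5, 1.6.13]{BH}:
\begin{equation}\label{exact}
0\to H_j(\xx;N)/yH_j(\xx;N)\to H_j(\xx,y;N)\to (0:_{H_{j-1}(\xx;N)}y)\to 0.
\end{equation}
If $(S,\n)$ is Noetherian local, $N$ is finitely generated, and the ideal $(\xx)$ has radical $\n$, then by
\cite[1.6.17, 1.2.10]{BH}:
\begin{equation}\label{sensitive}
\depth(N)=r-\sup\{j\mid H_j(\xx;N)\ne0\}.
\end{equation}
With $\sup\emptyset=-\infty$ this includes the case $N=0$.

\subsection{Generic freeness}\label{free}
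Let $D$ be a Noetherian domain and $L$ a finitely generated module over a finitely generated $D$-algebra. Then $L_a$
is a free $D_a$-module for some nonzero $a\in D$; see \cite[Theorem 24.1]{Ma}. The proofs in \cite{RS} and \cite{K1}
use this result as well.

\section{Openness of the codepth-loci}

From here on $R$ satisfies $(*)$. We compare the dimension and the depth of $M$ at two primes $\p\subseteq\q$ of $R$.
For such a pair we write
$$h=\height(\q/\p),$$
and $\yy=y_1,\dots,y_h$ denotes a sequence in $\q$ which is a system of parameters of $(R/\p)_\q$.

\subsection{A formula for dimension}
For catenary rings the equality below is \cite[Proposition 2.3]{RS}. Krull's height theorem makes that hypothesis
unnecessary; compare the proof of \cite[Theorem 3.3]{K1}.

\begin{proposition}\label{dim}
Let $\p\in\Spec(R)$. For all primes $\q\supseteq\p$:
$$\dim(M_\q)\ge\dim(M_\p)+h.$$
There is an $a\in R\smallsetminus\p$ so that equality holds whenever $a\notin\q$.
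\end{proposition}

\begin{proof}
If $I\not\subseteq\p$, the right side is $-\infty$ and any $a\in I\smallsetminus\p$ will do. Let $I\subseteq\p$. The
inequality follows by joining chains of primes at $\p$. Choose a system of parameters $\bz=z_1,\dots,z_d\in\p$ of
$(R/I)_\p$. Then $a\p^s\subseteq I+(\bz)$ for some $s\ge1$ and some $a\notin\p$. If $a\notin\q$, a prime contained in
$\q$ and containing $I+(\bz,\yy)$ contains $\p+(\yy)$, and so equals $\q$. By Krull's height theorem
$\dim((R/I)_\q)\le d+h$.
\end{proof}

\subsection{A formula for depth}
The following proposition is the main step. It takes the place of both \cite[Lemma 2.5]{RS} and
\cite[Proposition 2.6.1]{RS}.

\begin{proposition}\label{depth}
Let $\p\in\Spec(R)$, and let $N$ be $M$ or one of the $M_i$. For all primes $\q\supseteq\p$:
$$\depth(N_\q)\le\depth(N_\p)+h.$$
There is an $a\in R\smallsetminus\p$, the same for all $N$, so that equality holds whenever $a\notin\q$.
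\end{proposition}

\begin{proof}
Let $\xx=x_1,\dots,x_r$ generate $\p$. The module $L=\bigoplus_{j=0}^rH_j(\xx;M)$ is finitely generated over
$A/\p A$, which is a finitely generated $R/\p$-algebra. By $(*)$ and \ref{free} there is an $a\notin\p$ so that
$(R/\p)_a$ is Cohen-Macaulay and $L_a$ is free over $(R/\p)_a$.

By Lemma \ref{inf} it suffices to treat $N=M_i$. Put $H_j=H_j(\xx;N)$ and $H'_j=H_j(\xx,\yy;N_\q)$. Formula
\eqref{sensitive} gives:
\begin{align*}
\depth(N_\p)&=r-\sup\{j\mid (H_j)_\p\ne0\},\\
\depth(N_\q)&=r+h-\sup\{j\mid H'_j\ne0\}.
\end{align*}
If $(H_j)_\p\ne0$, then $(H_j)_\q\ne0$. Append $y_1,\dots,y_h$ to $\xx$ one at a time. By Nakayama's lemma the left
term of \eqref{exact} is nonzero at each step, so $H'_j\ne0$. This proves the inequality.

Now let $a\notin\q$. Every $(H_j)_\q$ is a finitely generated direct summand of $L_\q$, and hence is free over the
local ring $(R/\p)_\q$. This ring is Cohen-Macaulay, so $\yy$ is a regular sequence on it. Therefore $y_l$ acts
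injectively on $(H_j)_\q/(y_1,\dots,y_{l-1})(H_j)_\q$ for all $j$ and $l$. Inductively, the right term of
\eqref{exact} vanishes at each step, and
$$H'_j\cong (H_j)_\q/\yy(H_j)_\q\quad\text{for all } j.$$
If $(H_j)_\p=0$, then the free module $(H_j)_\q$ has rank zero, so $H'_j=0$. The two suprema thus agree.
\end{proof}

\subsection{Reduction to finitely many primes}
For $\p\in\Spec(R)$ let $a_\p$ be the product of the two elements provided by Propositions \ref{dim} and
\ref{depth}. Both formulas are equalities on the set
$$W(\p)=\{\q\in V(\p)\mid a_\p\notin\q\}.$$

\begin{lemma}\label{cover}
There is a finite set $\cP$ of primes with $\Spec(R)=\bigcup_{\p\in\cP}W(\p)$.
\end{lemma}

\begin{proof}
Otherwise there is a minimal closed set which is not covered by finitely many of the sets $W(\p)$. It is nonempty
and, by minimality, irreducible. So it has the form $V(\p)=W(\p)\cup V(\p+a_\p R)$. The last set is a proper closed
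subset of $V(\p)$ and hence has a finite cover, a contradiction.
\end{proof}

We fix such a set $\cP$.

\begin{theorem}\label{codepth}
Assume that $R$ satisfies $(*)$, as it does when $A$ is excellent. For all $n\in\nn$ the set $U^0_{C_n}(M)$ is open.
Its complement is the union of the sets $V(\p)$ with $\p\in\cP$ and $\codepth(M_\p)>n$.
\end{theorem}

\begin{proof}
Subtracting the formulas of Propositions \ref{dim} and \ref{depth}, we get
$$\codepth(M_\q)\ge\codepth(M_\p)\quad\text{for all }\q\in V(\p),$$
with equality for $\q\in W(\p)$. The inequality shows that the union lies in the complement. The equality gives the
other inclusion, since every $\q$ lies in $W(\p)$ for some $\p\in\cP$.
\end{proof}

\section{Openness of the $(S_k)$-loci}

The set $\cP$ also describes the $(S_k)$-loci, with no appeal to Theorem \ref{codepth}. For $A$ excellent and
homogeneous, the openness below is \cite[Corollary 3.4]{RS}.

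\begin{sectheorem}\label{serre}
Assume that $R$ satisfies $(*)$, as it does when $A$ is excellent. For all $k\in\nn$ the set $U^0_{S_k}(M)$ is open.
Its complement is the union of the sets $V(\p)$ with $\p\in\cP$ and
\begin{equation}\label{bad}
\depth(M_\p)<\min(k,\dim(M_\p)).
\end{equation}
\end{sectheorem}

\begin{proof}
By definition, the complement is the union of the sets $V(\q)$ over all primes $\q$ with
$\depth(M_\q)<\min(k,\dim(M_\q))$. Given such a $\q$, choose $\p\in\cP$ with $\q\in W(\p)$. Subtract $h$ from both
sides. By Propositions \ref{dim} and \ref{depth} the result is
$$\depth(M_\p)<\min(k-h,\dim(M_\p)).$$
Thus $\p$ satisfies \eqref{bad}, and $V(\q)\subseteq V(\p)$.
\end{proof}

\section{Stability in large degrees}

The element $a$ of Proposition \ref{depth} serves all homogeneous parts at once. This reduces
\cite[Theorem 4.2]{RS} and its corollaries to a statement about the finitely many primes in $\cP$.

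\begin{sectheorem}\label{stable}
Assume that $A$ is homogeneous and that $R$ satisfies $(*)$. There is an integer $t$ so that for all $i\ge t$ and
all $\q\in\Spec(R)$:
$$\dim((M_i)_\q)=\dim((M_t)_\q)\quad\text{and}\quad\depth((M_i)_\q)=\depth((M_t)_\q).$$
Hence the modules $M_i$ with $i\ge t$, and also their direct sum, have the same codepth-loci and the same
$(S_k)$-loci.
\end{sectheorem}

\begin{proof}
A finitely generated graded $A$-module $G$ satisfies $G_{i+1}=A_1G_i$ for large $i$. The closed sets $\Supp_R(G_i)$
therefore eventually decrease, and so become constant. Choose $t$ so that they are constant for $i\ge t$ when $G=M$,
and also when $G$ is one of the finitely many modules
$$H_j(\xx;M)=\bigoplus_{i\in\zz}H_j(\xx;M_i),$$
where $\xx$ is the chosen generating sequence of a prime in $\cP$.

The case $G=M$ gives the equality of dimensions. By \eqref{sensitive}, the other cases give the equality of depths
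at each $\p\in\cP$. Proposition \ref{depth} carries it over to $W(\p)$, and these sets cover $\Spec(R)$. Finally,
$\bigoplus_{i\ge t}M_i$ has the same support as $M_t$, and by Lemma \ref{inf} it has the same depth at every prime.
\end{proof}

\section{An application}

We close with \cite[Theorem 5.3]{RS}, deduced as in that paper from the Rees module. Kimura
\cite[Theorem 4.1]{K1} has shown that the hypotheses on $E$ and $J$ can be dropped when $R$ is also catenary.

\begin{seccorollary}
Let $R$ be a Noetherian ring satisfying $(*)$, let $E$ be a finitely generated Cohen-Macaulay $R$-module, and let
$J$ be an ideal lying in no minimal prime of $E$. There is an integer $t$ so that the modules $E/J^iE$ with $i\ge t$
have the same codepth-loci and the same $(S_k)$-loci.
\end{seccorollary}

\begin{proof}
For $i\ge1$ the support of $E/J^iE$ is $V(J)\cap\Supp(E)$, so the local dimensions do not depend on $i$. For $\q$ in
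this support the hypotheses give:
$$\depth((E/J^iE)_\q)\le\dim((E/J^iE)_\q)<\dim(E_\q)=\depth(E_\q).$$
The depth lemma \cite[1.2.9]{BH}, applied to $0\to J^iE\to E\to E/J^iE\to0$, now yields
$\depth((E/J^iE)_\q)=\depth((J^iE)_\q)-1$. It remains to apply Theorem \ref{stable} to the module
$\bigoplus_{i\ge0}J^iE$ over the Rees algebra $\bigoplus_{i\ge0}J^i$.
\end{proof}

\end{document}
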